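\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Ki}{K_\infty}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
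\newcommand{\tm}{\alpha_{\mathrm{TM}}}

\begin{document}
\title{Escape of mass of quadratic Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta\in\fq((t^{-1}))$ be quadratic and let $P$ be an irreducible polynomial. Kemarsky, Paulin and Shapira conjectured that the periodic orbits attached to $P^j\theta$ lose all their mass as $j\to\infty$. Nesharim, Shapira and Soffer Aranov showed that the Thue-Morse series is a counterexample, and Soffer Aranov and Robertson found counterexamples in each odd characteristic. We decide the conjecture for every pair $(\theta,P)$. In odd characteristic it always fails. In characteristic two it holds exactly when $\fq(t,\theta)$ is ramified only at $P$. We also give a sharp lower bound for the escape of mass, and compute it for a family in characteristic two in which every rational number between $1/2$ and $1$ occurs. The Thue-Morse value $2/3$ is a special case.
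\end{abstract}
\maketitle

\section{Introduction}
This paper determines the quadratic Laurent series $\theta$ and the irreducible polynomials $P$ for which the sequence $P^j\theta$ has full escape of mass. The known counterexamples to full escape were obtained by describing the number walls of particular automatic sequences. We work instead with the Frobenius map and the Bruhat-Tits tree, which allows us to treat all quadratic series together.

\subsection{Partial and full escape of mass}
Let $q$ be a power of a prime $p$, and put
$$A=\fq[t],\qquad K=\fq(t),\qquad \Ki=\fq((t^{-1})).$$
The degree of a nonzero element of $\Ki$ is the largest exponent of $t$ occurring in it. An irrational $\theta\in\Ki$ has a continued fraction $[a_0;a_1,a_2,\dots]$ with $a_k\in A$. For $k\ge1$ write
$$d_k=d_k(\theta)=\deg a_k\ge1,\qquad i_k=i_k(\theta)=d_1+\dots+d_k,$$
and put $i_0=0$. We call $\theta$ \emph{quadratic} if $[K(\theta):K]=2$. In this case the continued fraction is eventually periodic.

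\begin{definition}
Following \cite{NSS}, for $d>0$ and $k\geq 1$ put
$$e_\theta(d,k)=\frac{1}{i_k}\sum_{k'=1}^k\max\{d_{k'}-d,0\}.$$
For quadratic $\theta$ let $e_\theta(d)=\lim_{k\to\infty}e_\theta(d,k)$. If $P\in A$ is irreducible, the \emph{escape of mass of $\theta$ along $P$} is
$$E(\theta,P)=\lim_{d\to\infty}\liminf_{j\to\infty}e_{P^j\theta}(d).$$
The escape is \emph{full} if $E(\theta,P)=1$.
\end{definition}

The series $P^j\theta$ correspond to periodic orbits of the diagonal group in $\PGL_2(\Ki)/\PGL_2(A)$ which lie along a rational Hecke ray. Full escape means that the invariant probability measures on these orbits tend to zero (see \cite{KPS,PS,NSS} for this dictionary). Over the reals the analogous measures equidistribute \cite{AS}. In positive characteristic, de Mathan and Teuli\'e \cite{dMT} proved that the degrees $d_k(P^j\theta)$ are unbounded, and Kemarsky, Paulin and Shapira \cite{KPS} (see also \cite{PS}) proved that a positive proportion of the mass always escapes. Conjecture~6 of \cite{KPS} asserts that $E(\theta,P)=1$ for all $\theta$ and $P$.

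Nesharim, Shapira and Soffer Aranov \cite[Theorem 1.2]{NSS} disproved this by showing that the Thue-Morse series $\tm\in\mathbb{F}_2((t^{-1}))$ satisfies
\begin{equation}\label{eq:tm}
E(\tm,t)=2/3.
\end{equation}
For odd $p$, Soffer Aranov and Robertson \cite{SR1,SR2} proved that the $p$-Cantor series $(t^2+1)^{-1/2}$ has escape $2/p$ along $t$. They also transferred both examples to an arbitrary $P$ by substituting $P$ for $t$. These results leave open how common such counterexamples are.

\subsection{The main theorem}
Our main result lists all the pairs for which the conjecture is true.

\begin{theorem}\label{thm:main}
Let $\theta\in\Ki$ be quadratic and let $P\in A$ be irreducible. The following are equivalent.
\begin{enumerate}
\item\label{it:full} $E(\theta,P)=1$.
\item\label{it:ram} $p=2$, and $K(\theta)/K$ is unramified outside $P$.
\item\label{it:series} $p=2$, and
$$\theta=a+b\sum_{k=0}^\infty\left(\frac{B}{P^m}\right)^{2^k}$$
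for some $a,b\in K$, $m\ge1$ and $B\in A$ with $\deg B<m\deg P$.
\item\label{it:rate} There are $c,\delta>0$ such that $e_{P^j\theta}(d)\ge1-cdj^{-\delta}$ for all $d,j\ge1$.
\end{enumerate}
In particular, in odd characteristic $E(\theta,P)<1$ for every $\theta$ and every $P$.
\end{theorem}

One instance of full escape can be read off from the literature. For $\theta=\sum_kt^{-2^k}$ and $P=t$, it follows from Cigler's evaluation of the shifted Hankel determinants of the Catalan numbers modulo $2$ \cite[Theorem 3.1]{C}.

The implication $(\ref{it:series})\Rightarrow(\ref{it:rate})$ comes from a statement about arbitrary Laurent series.

\begin{theorem}\label{thm:frob}
Let $p=2$ and let $P\in A$ be nonconstant and squarefree. There are $c,\delta>0$ with the following property. For every $\alpha\in\Ki\setminus K$, every $N\ge0$ and every unit $B$ of the ring $A[1/P]$,
$$\limsup_{k\to\infty}\frac{k}{i_k\big(B\alpha^{2^N}\big)}\le c\,2^{-\delta N}.$$
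\end{theorem}

This also applies to roots of rational functions, particular cases of which are studied in \cite{dM} (see also the survey \cite{La}).

\begin{corollary}\label{cor:radical}
Let $p=2$, and let $\beta\in\Ki\setminus K$ satisfy $\beta^m\in K$ for some $m\ge1$. Then $i_k(\beta)/k\to\infty$. In particular, the partial quotients of $\beta$ have unbounded degrees.
\end{corollary}

\subsection{The amount of escape}
For a nonconstant $C\in A$, let $\theta_C\in\Ki$ be the unique solution of negative degree of
$$\theta_C^2+\theta_C=1/C.$$
By Lemma~\ref{lem:normal} below, every quadratic $\theta$ generates the same field as $\theta_C$ for some multiple $C$ of $P$. The next bound therefore applies to every pair $(\theta,P)$.

\begin{theorem}\label{thm:value}
Let $P$ be irreducible, and suppose that $K(\theta)=K(\theta_C)$, where $C=P^mU$ with $m\ge1$ and $0\ne U\in A$. Then
\begin{equation}\label{eq:value}
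E(\theta,P)\ge\frac2p\cdot\frac{m\deg P}{\deg C}.
\end{equation}
Equality holds if $p=2$ and $U$ divides $P^m-1$.
\end{theorem}

Equation \eqref{eq:tm} is the case $P=t$, $C=t^2(t+1)$ (see Example~\ref{ex:tm}). The $p$-Cantor series corresponds to $C=4t^2$, so by \cite{SR2} the bound \eqref{eq:value} is attained in each odd characteristic as well.

\begin{corollary}\label{cor:values}
Let $p=2$ and let $P$ be irreducible. Every rational number in $[1/2,1]$ equals $E(\theta,P)$ for some quadratic $\theta$.
\end{corollary}

Thus in characteristic two there is no gap between partial and full escape. We do not know whether there is such a gap in odd characteristic, and we do not determine the value of $E(\theta,P)$ for every pair.

\subsection{Structure of the paper}
Section~\ref{sec:tree} expresses escape of mass through heights in the Bruhat-Tits tree. This viewpoint comes from \cite{Pa,KPS}, and the linear growth of the periods which we use is due to \cite{KPS}. It reduces partial escape to finding segments of bounded height whose length is linear in $j$. Section~\ref{sec:partial} constructs these segments, in odd characteristic by means of a second quadratic field in which $P$ splits.

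Section~\ref{sec:full} proves Theorem~\ref{thm:frob} and completes the proof of Theorem~\ref{thm:main}. It combines the scaling of heights by Frobenius, familiar from the theory of syzygy gaps \cite{Te}, with an argument about immersions of finite graphs in the spirit of Stallings \cite{St}. Theorem~\ref{thm:value} is proved in Section~\ref{sec:value}.

\section{The tree and the height function}\label{sec:tree}
\subsection{Heights}
The points of the Bruhat-Tits tree $\cT$ are written $\pt{\alpha}{y}$, with $\alpha\in\Ki$ and $y\in\mathbb{R}$. The distance between $\pt{\alpha}{y}$ and $\pt{\beta}{z}$ is
$$y+z-2\min\{y,\,z,\,-\deg(\alpha-\beta)\},$$
and points at distance zero are identified. Thus $\pt{\alpha}{y}=\pt{\beta}{y}$ exactly when $\deg(\alpha-\beta)\le-y$. The vertices are the points with $y\in\mathbb{Z}$, and we put $o=\pt00$. The set of ends is $\Ki\cup\{\infty\}$, and $\pt{\alpha}{y}$ tends to $\alpha$ as $y\to+\infty$.

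The group $\GL_2(\Ki)$ acts by automorphisms of $\cT$. Scalars act trivially, and the action on ends is by M\"obius transformations. The map $z\mapsto az+b$ sends $\pt{\alpha}{y}$ to $\pt{a\alpha+b}{y-\deg a}$. The map $z\mapsto1/z$ sends $\pt0y$ to $\pt0{-y}$, and it sends $\pt{\alpha}{y}$ to $\pt{1/\alpha}{y+2\deg\alpha}$ when $y\ge-\deg\alpha$. We identify scalars with scalar matrices and write
$$D_B=\mat{B&0\\0&1}.$$
The following facts are standard \cite[Chapter II, \S1]{Se}.
\begin{enumerate}
\item[(T1)] For an integer $R\ge1$, a matrix congruent to $1$ modulo $t^{-R}\fq[[t^{-1}]]$ fixes all points within distance $R$ of $o$.
\item[(T2)] The ray $\{\pt0{-y}:y\ge0\}$ meets every $\GL_2(A)$-orbit exactly once. For an integer $k\ge0$, the entries of any element of $\GL_2(A)$ fixing $\pt0{-k}$ have degree at most $k$.
\item[(T3)] If $\gamma\in\SL_2(A)$ has nonconstant trace, then it fixes exactly two ends, and it translates the line joining them by $2\deg\tr\gamma$.
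\end{enumerate}

The \emph{height} is the function on $\cT$ defined by $h(\gamma\pt0{-y})=y$ for $\gamma\in\GL_2(A)$ and $y\ge0$. It is the distance to the orbit $\GL_2(A)o=\SL_2(A)o$. The heights of adjacent vertices differ by $1$. A vertex of positive height has exactly one higher neighbour, because for $k\geq1$ the neighbours of $\pt0{-k}$ are $\pt0{-k-1}$ and the points $\pt{at^k}{-k+1}$ with $a\in\fq$.

The relation with continued fractions is well known \cite{Pa}.

\begin{lemma}\label{lem:tents}
Let $\alpha$ be irrational and $y\ge0$. Then $h(\pt{\alpha}{y})$ is the distance from $y$ to the set $\{2i_k(\alpha):k\ge0\}$.
\end{lemma}
\begin{proof}
We may assume that $a_0=0$, so that $\deg\alpha=-d_1$. For $y\le d_1$ the point equals $\pt0y$ and has height $y$. For $y\ge d_1$ the map $z\mapsto1/z-a_1$ takes it to $\pt{\alpha_1}{y-2d_1}$, where $\alpha_1=[0;a_2,a_3,\dots]$. If $y\le2d_1$, this is $\pt0{y-2d_1}$, which has height $2d_1-y$. If $y>2d_1$, repeat the argument with $\alpha_1$.
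\end{proof}

Hence $e_\alpha(d,k)$ is the proportion of $y\in[0,2i_k]$ with $h(\pt{\alpha}{y})>d$. Two rays with the same end eventually coincide. So for quadratic $\alpha$, the number $e_\alpha(d)$ is the asymptotic proportion of points of height greater than $d$ on any ray with end $\alpha$.

\begin{lemma}\label{lem:hecke}
If $g\in\Mat_2(A)$ is nonsingular, then $h(gx)\le h(x)+\deg\det g$ for all $x\in\cT$.
\end{lemma}
\begin{proof}
Since $g$ is an isometry, it suffices to treat $x=\gamma o$ with $\gamma\in\GL_2(A)$. Row reduction gives $g\gamma=\gamma'\smat{a&b\\0&d}$ with $\gamma'\in\GL_2(A)$ and $\deg b<\deg d$. The triangular matrix sends $o=\pt{b/d}{0}$ to $\pt{b/d}{\deg d-\deg a}$. It therefore moves $o$ by $|\deg d-\deg a|\le\deg\det g$.
\end{proof}

For the rest of this section and the next, $P$ is irreducible.

\begin{corollary}\label{cor:field}
If $\theta_1,\theta_2$ are quadratic and $K(\theta_1)=K(\theta_2)$, then there is $c\ge0$ such that
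$$e_{P^j\theta_2}(d+c)\le e_{P^j\theta_1}(d)\qquad\text{for all }j\ge0,\ d>0.$$
In particular, $E(\theta,P)$ depends only on $K(\theta)$ and $P$.
\end{corollary}
\begin{proof}
Write $\theta_2=(a\theta_1+b)/a'$ with $a,a',b\in A$. The matrix $\smat{a&P^jb\\0&a'}$ carries a ray with end $P^j\theta_1$ to a ray with end $P^j\theta_2$. Apply Lemma~\ref{lem:hecke} and take $c=\deg(aa')$. The last assertion follows by symmetry.
\end{proof}

\subsection{Periods}
An element of $K$ which is a $p$th power in $\Ki$ has derivative zero, so it is a $p$th power in $K$. Hence a quadratic $\theta$ is separable. Let $\cA_\theta$ be the line in $\cT$ joining $\theta$ to its conjugate.

By the periodicity of the continued fraction, $\theta$ is fixed by some $\gamma\in\SL_2(A)$ of nonconstant trace. Such a matrix fixes the conjugate too, so it translates $\cA_\theta$. Replacing $\gamma$ by a power, we can arrange that $\gamma\equiv1\pmod P$.

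\begin{lemma}\label{lem:normal}
For nonconstant $C\in A$ the series $\theta_C$ is quadratic, and $K(\theta_C)=K(\epsilon)$, where $\epsilon+\epsilon^{-1}=C+2$ and $\deg\epsilon=\deg C$. For every quadratic $\theta$ there is a nonconstant multiple $C$ of $P$ with $K(\theta)=K(\theta_C)$.
\end{lemma}
\begin{proof}
Take $\epsilon=C\theta_C+C+1$, whose inverse is $1-C\theta_C$. If $\epsilon$ were in $K$, it would be a unit of $A$ of positive degree, which is impossible. Given $\theta$, choose $\gamma\equiv1\pmod P$ as above and put $C=\tr\gamma-2$. The eigenvalue of $\gamma$ on the column vector $(\theta,1)$ belongs to $K(\theta)$ and equals $\epsilon^{\pm1}$.
\end{proof}

\begin{lemma}\label{lem:segment}
Let $\theta$ be quadratic and fixed by $\gamma\in\SL_2(A)$. Suppose that $\tr\gamma$ is nonconstant and that $P^j$ divides the lower left entry of $\gamma$. If $h(D_{P^j}x)\le H$ for all $x$ in a segment of $\cA_\theta$ of length $s$, then
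$$1-e_{P^j\theta}(H)\ge\min\left\{1,\frac{s}{2\deg\tr\gamma}\right\}.$$
\end{lemma}
\begin{proof}
The matrix $D_{P^j}\gamma D_{P^j}^{-1}$ lies in $\SL_2(A)$. By (T3), the function $x\mapsto h(D_{P^j}x)$ on $\cA_\theta$ has period $2\deg\tr\gamma$. One end of the line $D_{P^j}\cA_\theta$ is $P^j\theta$, so $1-e_{P^j\theta}(H)$ is the proportion of a period on which this function is at most $H$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\theta$ be quadratic and $c,H>0$. Suppose that for infinitely many $j$ we have $h(D_{P^j}x)\le H$ on some segment of $\cA_\theta$ of length $cj$. Then $E(\theta,P)<1$.
\end{corollary}
\begin{proof}
Fix $\gamma\equiv1\pmod P$ as above. Given such a $j\geq1$, let $Q$ be the power of $p$ with $j\le Q<pj$. Then $\gamma^Q=1+(\gamma-1)^Q\equiv1\pmod{P^j}$ and $\deg\tr\gamma^Q=Q\deg\tr\gamma$. For every $d\ge H$, Lemma~\ref{lem:segment} gives
\[1-e_{P^j\theta}(d)\ge\min\left\{1,\frac{c}{2p\deg\tr\gamma}\right\}.\qedhere\]
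\end{proof}

\section{Partial escape of mass}\label{sec:partial}
\subsection{Odd characteristic}
Let $p$ be odd and let $\theta$ be quadratic. We shall find a matrix in the coset $\SL_2(A)D_{P^j}$ which fixes a long segment of the axis. It comes from the field $K(\sqrt S)$ supplied by the next lemma.

\begin{lemma}\label{lem:S}
There is a nonconstant $S\in A$ such that
$$S\equiv1\pmod P,\qquad K(\theta)=K\big(\sqrt{S(S-1)}\big),$$
and $S$ is not a square in $K$.
\end{lemma}
\begin{proof}
Take $C$ as in Lemma~\ref{lem:normal}. Then $S=1+C/4$ satisfies the two displayed conditions, since $(2\theta_C+1)^2=S/(S-1)$. Among the nonconstant polynomials satisfying them, choose $S$ of least degree.

Suppose that $S=w^2$. Then $w\in A$, and since $P$ is irreducible we may choose the sign of $w$ so that $w\equiv1\pmod P$. The polynomial $S_1=(w+1)/2$ is congruent to $1$ modulo $P$, and
$$S(S-1)=4w^2\,S_1(S_1-1).$$
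So $S_1$ satisfies both conditions and has half the degree of $S$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unit}
There are $m\ge1$ and $a,b\in A$ such that
$$a^2-Sb^2=P^{2m},\qquad P\nmid a-b,\qquad \deg a>\deg(bS).$$
\end{lemma}
\begin{proof}
Since $S\equiv1\pmod P$, the prime $P$ splits in the quadratic extension $K(\sqrt S)$ into conjugate places $\mathfrak p$ and $\bar{\mathfrak p}$. The group of divisor classes of degree zero is finite, so some $\phi\in K(\sqrt S)$ has divisor $m(\mathfrak p-\bar{\mathfrak p})$ with $m\ge1$. Write $\phi=u+v\sqrt S$, so that
$$u=\frac{\phi+\bar\phi}{2},\qquad v=\frac{\phi-\bar\phi}{2\sqrt S}.$$

At the finitely many places above $\infty$ or above a prime factor of $S$, the function $\phi$ is a unit. Replacing $\phi$ by a power, we make $\phi$ and $\bar\phi$ as close to $1$ as we wish at these places. We can thus assume that $u,v$ are integral at the prime factors of $S$, and that $u-1$ and $vS$ have negative degree. The displayed formulas show that $u$ and $v$ have poles of order exactly $m$ at $P$, and that they are integral at all the remaining primes of $A$.

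The norm $u^2-Sv^2$ has trivial divisor and takes the value $1$ at $\infty$, so it equals $1$. Put $a=P^mu$ and $b=\pm P^mv$. As $P\nmid 2a$, at least one choice of sign gives $P\nmid a-b$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $p$ is odd, then $E(\theta,P)<1$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:field} we may assume that $\theta^2=S/(S-1)$. The conjugate of $\theta$ is $-\theta$, and $\deg(2\theta)=0$, so $\cA_\theta$ passes through $o$. Put
$$W=\mat{0&S\\S-1&0},\quad \Sigma=\mat{1&0\\0&-1},\quad \gamma=2S-1+2W,\quad J=(S+W)\Sigma.$$
Then $\gamma\in\SL_2(A)$ fixes $\theta$ and has nonconstant trace, and $\tr J=0$. From $W^2=S(S-1)$ and $\Sigma W=-W\Sigma$ we get
\begin{equation}\label{eq:relations}
J^2=S,\qquad (S+W)^2=S\gamma,\qquad \Sigma\gamma^{-1}=\gamma\Sigma.
\end{equation}
The height is periodic on $\cA_\theta$. Let $H$ be its maximum there.

Let $m,a,b$ be as in Lemma~\ref{lem:unit}. Let $R$ be any power of $p$, and put $j=2mR$. Choose a power $Q=4k+1$ of $p^2$ with $Q\ge2j$, and define
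$$J_Q=\gamma^kJ\gamma^{-k},\qquad g=(a+bJ_Q)^R.$$

We first show that $g\in\SL_2(A)D_{P^j}$. By \eqref{eq:relations} and the identity $(S+W)^Q=S^Q+W^Q$,
$$J_Q=\gamma^{2k}(S+W)\Sigma=S^{-2k}(S+W)^Q\Sigma=\big(S^{2k+1}+(S-1)^{2k}W\big)\Sigma.$$
Put $s=S^{2k+1}$. The first column of $J_Q$ is $\big(s,(S-1)^{2k+1}\big)$. Since $2k+1\ge j$, it is congruent to $(s,0)$ modulo $P^j$. Moreover,
$$s\equiv1\pmod P,\qquad s^2=S\big(1+(S-1)^Q\big)\equiv S\pmod{P^j}.$$
Therefore $P^{2m}$ divides $(a+bs)(a-bs)$, while $P$ does not divide $a-bs$. So $P^{2m}$ divides $a+bs$. The first column of $g$ is congruent to $\big((a+bs)^R,0\big)$ modulo $P^j$, hence it is divisible by $P^j$. Finally $\det g=(a^2-Sb^2)^R=P^j$. This proves that $gD_{P^j}^{-1}\in\SL_2(A)$.

On the other hand,
$$g=a^R\,\gamma^k\big(1+(bJ/a)^R\big)\gamma^{-k}.$$
The entries of $J$ have degree $\deg S$, so those of $bJ/a$ have negative degree. By (T1), $g$ fixes every point within distance $R$ of $\gamma^ko\in\cA_\theta$. Consequently
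$$h(D_{P^j}x)=h(gx)=h(x)\le H$$
on a segment of $\cA_\theta$ of length $2R=j/m$. Since $R$ is an arbitrary power of $p$, Corollary~\ref{cor:criterion} applies.
\end{proof}

\subsection{Characteristic two}
Let $p=2$. For $f\in K$ of negative degree put
$$\lambda(f)=\sum_{k=0}^\infty f^{2^k}.$$
This is the unique root of $X^2+X=f$ of negative degree. The map $\lambda$ is additive, $\theta_C=\lambda(1/C)$, and
\begin{equation}\label{eq:lambda}
\lambda(f)=\sum_{k<N}f^{2^k}+\lambda(f)^{2^N}\qquad(N\ge0).
\end{equation}

\begin{lemma}\label{lem:approx}
Let $f,f_0\in K$ have negative degree, and assume that $\theta=\lambda(f)$ and $\theta_0=\lambda(f_0)$ are irrational. Let $r\ge1$ satisfy
$$P^rf\equiv P^rf_0\equiv f_0\pmod A.$$
Let $\rho\ge1$ be such that $P^r\theta+\theta_0$ is congruent modulo $A$ to a series of degree at most $-\rho$, and put $H=\max_kd_k(\theta_0)$. Then for every power $Q$ of $2$ we have $h(D_{P^{rQ}}x)\le H$ on a segment of $\cA_\theta$ of length $\rho Q$.
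\end{lemma}
\begin{proof}
We have $P^{ri}f\equiv f_0\pmod A$ for all $i\ge1$. Write $Q=2^N$ and $j=rQ$. Applying \eqref{eq:lambda} to $f$ and then to $f_0$ gives
$$P^j\theta=\sum_{k<N}\big(P^{r2^{N-k}}f\big)^{2^k}+(P^r\theta)^Q\equiv\theta_0+(P^r\theta+\theta_0)^Q\pmod A.$$
Hence $h(\pt{P^j\theta}{y})=h(\pt{\theta_0}{y})\le H$ for $0\le y\le\rho Q$. These points are the images under $D_{P^j}$ of the points $\pt{\theta}{y+j\deg P}$. The latter lie on $\cA_\theta$, because the conjugate of $\theta$ is $\theta+1$.
\end{proof}

\begin{proposition}\label{prop:even}
Let $p=2$ and let $\theta$ be quadratic. Conditions \eqref{it:ram} and \eqref{it:series} of Theorem~\ref{thm:main} are equivalent. If they fail, then $E(\theta,P)<1$.
\end{proposition}
\begin{proof}
Being separable, $K(\theta)$ has a generator $z$ with $z^2+z\in K$. Subtracting the polynomial part of $z$ shows that $K(\theta)=K(\lambda(f))$ for some $f\in K$ of negative degree. By partial fractions,
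$$f=f_1+f_0,\qquad f_1=B/P^m,\qquad f_0=B_0/M,$$
where $m\geq1$, $B,B_0,M\in A$, $P\nmid M$, and both summands have negative degree. We claim that each of \eqref{it:ram} and \eqref{it:series} is equivalent to $\lambda(f_0)\in K$.

If $\lambda(f_0)\in K$, then $K(\theta)=K(\lambda(f_1))$, which gives \eqref{it:series}. An equation $X^2+X=u$ defines an extension unramified at each place where $u$ is integral, so \eqref{it:series} implies \eqref{it:ram}. Assume \eqref{it:ram}. Then $K(\lambda(f_0))\subseteq K(\theta,\lambda(f_1))$ is unramified outside $P$, and it is unramified at $P$ since $P\nmid M$. By the Riemann-Hurwitz formula it is a constant field extension of $K$. As it lies in $\Ki$, it equals $K$. This proves the claim.

Suppose now that $\lambda(f_0)\notin K$. Choose $r\ge m$ with $P^r\equiv1\pmod M$. Lemma~\ref{lem:approx} applies with $\rho=1$, and Corollaries~\ref{cor:criterion} and~\ref{cor:field} give $E(\theta,P)<1$.
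\end{proof}

\section{Full escape of mass}\label{sec:full}
In Sections~\ref{sec:frobmaps} and~\ref{sec:euler} we assume that $p=2$ and that $P$ is squarefree of degree $n\ge1$.

\subsection{Twisted Frobenius maps}\label{sec:frobmaps}
Define $F:\cT\to\cT$ by $F\pt{\alpha}{y}=\pt{\alpha^2}{2y}$. This map doubles distances and sends vertices to vertices. If $g^{(2)}$ denotes the matrix obtained by squaring the entries of $g$, then $Fg=g^{(2)}F$, as one checks on affine maps and on $z\mapsto1/z$. It follows from the definition of the height that
\begin{equation}\label{eq:double}
h(Fx)=2h(x).
\end{equation}
For a divisor $B\in A$ of $P$ put
$$\Phi_B=D_BF=D_B^{-1}FD_B,\qquad h_B(x)=h(D_Bx).$$
Thus $\Phi_B\pt{\alpha}{y}=\pt{B\alpha^2}{2y-\deg B}$, and $\Phi_B$ maps each edge onto a segment made of two edges. By \eqref{eq:double}, and by Lemma~\ref{lem:hecke} applied to $\smat{1&0\\0&B}$,
\begin{equation}\label{eq:heights}
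h_B(\Phi_Bx)=2h_B(x),\qquad h(\Phi_Bx)\ge2h(x)-n.
\end{equation}

Fix an irreducible $M\in A$ of degree $n+2$. Let $\Gamma$ be the group of matrices in $\SL_2(A)$ which are congruent to $1$ modulo $M$ and whose lower left entry is divisible by $P$. It preserves $h$, so it inverts no edge, and $Y=\Gamma\backslash\cT$ is a graph. Since $D_B\Gamma D_B^{-1}\subseteq\SL_2(A)$, the function $h_B$ descends to $Y$. For $\gamma=\smat{a&b\\c&d}\in\Gamma$ we have
$$\Phi_B\gamma=\mat{a^2&Bb^2\\c^2/B&d^2}\Phi_B,$$
and the matrix on the right is again in $\Gamma$. So $\Phi_B$ induces a continuous map $\varphi_B:Y\to Y$.

Let $Y_0\subset Y$ be the subgraph on which $h\le n+1$. It is finite, by (T2) and because $\Gamma$ has finite index in $\GL_2(A)$. Let $Z_B$ be the set of vertices of $Y$ at which $h_B=0$.

\begin{lemma}\label{lem:quotient}
For every divisor $B$ of $P$ the following hold.
\begin{enumerate}
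\item\label{it:inj} $\varphi_B^{-1}(Z_B)=Z_B$, and $\varphi_B$ is injective on $Z_B$.
\item\label{it:forest} $Y\setminus Z_B$ contains no cycle.
\item\label{it:local} $\varphi_B$ is locally injective at every point of $\varphi_B^{-1}(Y_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:inj} The first assertion follows from \eqref{eq:heights}. The ring $A/PMA$ is a product of finite fields, so $x\mapsto x^{2^s}$ is the identity on it for some $s\ge1$. A point of $Z_B$ is represented by $D_B^{-1}\gamma o$ with $\gamma\in\SL_2(A)$, and
$$\Phi_B^s\big(D_B^{-1}\gamma o\big)=D_B^{-1}\gamma^{(2^s)}o=\big(D_B^{-1}\gamma^{(2^s)}\gamma^{-1}D_B\big)D_B^{-1}\gamma o.$$
As $\gamma^{(2^s)}\gamma^{-1}\equiv1\pmod{PM}$, the matrix in brackets belongs to $\Gamma$. Hence $\varphi_B^s$ is the identity on $Z_B$.

\eqref{it:forest} At a vertex of $\cT$ with $h_B>0$, the function $h_B$ increases along exactly one edge. The same is then true in $Y$. On a cycle avoiding $Z_B$, a vertex minimising $h_B$ would have two such edges.

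\eqref{it:local} By (T2), an element of $\Gamma$ fixing a vertex of height at most $n+1$ is conjugate under $\GL_2(A)$ to a matrix with entries of degree less than $\deg M$. This conjugate is congruent to $1$ modulo $M$, so it is the identity. Therefore the projection $\cT\to Y$ is locally injective at all points above $Y_0$. The claim follows, since this projection is open and $\Phi_B$ is injective.
\end{proof}

\subsection{Euler characteristics}\label{sec:euler}
For a finite graph $G$, let $\chi(G)$ be the number of vertices minus the number of edges.

\begin{lemma}\label{lem:euler}
Let $G$ be a finite subgraph of $Y$ such that $G'=\varphi_B(G)$ lies in $Y_0$. Then $\chi(G')\le\chi(G)$. If equality holds, then $G'$ has twice as many edges as $G$.
\end{lemma}
\begin{proof}
Let $z(G)$ be the number of vertices of $G$ in $Z_B$, let $w(G)$ be the number of edges of $G$ with an endpoint in $Z_B$, and let $c(G)$ be the number of connected components of $G\setminus Z_B$. No edge has both endpoints in $Z_B$. By Lemma~\ref{lem:quotient}\eqref{it:forest}, the remaining vertices and edges of $G$ form a forest with $c(G)$ components. Thus
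$$\chi(G)=z(G)-w(G)+c(G),$$
and likewise for $G'$.

Lemma~\ref{lem:quotient}\eqref{it:inj} gives $z(G')=z(G)$. Each edge counted by $w(G)$ has one half on which $h_B\le1/2$, and the images of these halves are exactly the edges counted by $w(G')$. These images are distinct: by part \eqref{it:inj} of Lemma~\ref{lem:quotient} if the endpoints in $Z_B$ differ, and by part \eqref{it:local} if they agree. Hence $w(G')=w(G)$. Finally, $\varphi_B$ maps $G\setminus Z_B$ continuously onto $G'\setminus Z_B$, so $c(G')\le c(G)$. This proves the inequality.

If equality holds, then distinct components of $G\setminus Z_B$ have disjoint images. The map $\varphi_B$ is also injective on each component. Indeed, it sends an arc in the component to a locally injective path in $Y\setminus Z_B$, and such a path is injective because there are no cycles. Together with Lemma~\ref{lem:quotient}\eqref{it:inj}, this shows that $\varphi_B$ is injective on $G$. So the number of edges doubles.
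\end{proof}

Call an edge of $\cT$ \emph{high} if $h\ge n+1$ on all of it, and \emph{low} otherwise. By \eqref{eq:heights}, each $\Phi_B$ maps a high edge onto two high edges.

\begin{proposition}\label{prop:high}
There is $N_0\geq1$ such that the image of any edge of $\cT$ under any composition of $N_0$ maps $\Phi_B$, with possibly different divisors $B$ of $P$, contains a high edge.
\end{proposition}
\begin{proof}
Let $\nu$ be the number of edges of $Y_0$, and put $N_0=(\nu+1)^2$. For $0\le i\le N_0$, let $G_i\subset Y$ be the projection of the image of the edge under the first $i$ maps. If some $G_i$ has a vertex of height at least $n+2$, then the $i$th image contains a high edge, and so do all later images.

Otherwise all the $G_i$ are connected subgraphs of $Y_0$, so $1-\nu\le\chi(G_i)\le1$. By Lemma~\ref{lem:euler}, the Euler characteristic changes in at most $\nu$ steps. The other steps form at most $\nu+1$ consecutive runs. Each step in a run doubles the number of edges, so each run has fewer than $\nu$ steps. Then $N_0\le\nu+(\nu+1)\nu$, a contradiction.
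\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
Expanding the exponents of the prime factors of $B$ in base $2$, write
$$B=B_0B_1^2\cdots B_{N-1}^{2^{N-1}}B_N^{2^N},$$
where $B_0,\dots,B_{N-1}$ are divisors of $P$ and $B_N\in K^\times$. The map $\Phi_{B_0}\cdots\Phi_{B_{N-1}}$ sends a ray with end $B_N\alpha$ onto a ray with the irrational end $\beta=B\alpha^{2^N}$. Each edge is sent onto $2^N$ edges. By repeated use of Proposition~\ref{prop:high}, the proportion of low edges among these is at most
$$\eta=\big(1-2^{-N_0}\big)^{\lfloor N/N_0\rfloor}.$$
So the low edges have upper density at most $\eta$ on the ray $\{\pt{\beta}{y}:y\ge0\}$. By Lemma~\ref{lem:tents}, exactly $2k$ of its first $2i_k(\beta)$ edges have an endpoint of height zero, and these edges are low. Hence $\limsup_kk/i_k(\beta)\le\eta$, which is a bound of the required form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radical}]
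An element of $\Ki$ whose square is in $K$ lies in $K$, so we may take $m$ odd. Choose a nonconstant squarefree $P$ such that $\beta^m$ is a unit of $A[1/P]$. For the infinitely many $N$ with $2^N\equiv1\pmod m$, the element $B=\beta^{1-2^N}$ is a unit of $A[1/P]$, and $\beta=B\beta^{2^N}$. Apply Theorem~\ref{thm:frob} and let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions~\ref{prop:odd} and~\ref{prop:even}, condition \eqref{it:full} implies \eqref{it:ram}, which is equivalent to \eqref{it:series}. Clearly \eqref{it:rate} implies \eqref{it:full}.

Assume \eqref{it:series}, and put $\theta_1=\lambda(B/P^m)$, so that $K(\theta_1)=K(\theta)$. For $j\ge m$ choose $N$ with $m2^N\le j<m2^{N+1}$. By \eqref{eq:lambda},
$$P^j\theta_1\equiv P^j\theta_1^{2^N}\pmod A.$$
Every irrational $\alpha$ satisfies
$$1-e_\alpha(d,k)=\frac1{i_k}\sum_{k'=1}^k\min\{d_{k'},d\}\le\frac{dk}{i_k}.$$
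So Theorem~\ref{thm:frob} gives
$$1-e_{P^j\theta_1}(d)\le cd\,2^{-\delta N}\le c(2m)^\delta d\,j^{-\delta}.$$
By Corollary~\ref{cor:field} we have $e_{P^j\theta}(d)\ge e_{P^j\theta_1}(d+c')$ for a constant $c'$. After enlarging $c$, which also covers $j<m$, we obtain \eqref{it:rate}. \qed

\section{Computing the escape of mass}\label{sec:value}
Throughout this section $P$ is irreducible of degree $n$, $C=P^mU$ is as in Theorem~\ref{thm:value}, and $\tau=\deg C$.

\subsection{The lower bound}
Positive escape is obtained in \cite{KPS,PS} from one large partial quotient in each period. To get the constant in \eqref{eq:value} we count several. We use Legendre's criterion for Laurent series: if $r\in K$ has reduced denominator of degree $i$, and $\deg(\alpha-r)=-2i-w$ with $w>0$, then $r$ is a convergent of $\alpha$ and the next partial quotient has degree $w$. Recall also that the denominator of the $k$th convergent has degree $i_k$.

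\begin{proof}[Proof of \eqref{eq:value}]
By Corollary~\ref{cor:field} we may replace $\theta$ by the element $\epsilon$ of Lemma~\ref{lem:normal}. Define polynomials in $A$ by
$$u_l=\frac{\epsilon^l-\epsilon^{-l}}{\epsilon-\epsilon^{-1}},\qquad b_{2l}=u_l,\qquad b_{2l+1}=u_l+u_{l+1}\qquad(l\ge0).$$
We have $u_{l+1}-\epsilon u_l=\epsilon^{-l}$, and $\deg u_l=(l-1)\tau$ for $l\ge1$. Hence for $k\ge1$,
\begin{equation}\label{eq:pade}
0\le\deg b_k\le\frac{(k-1)\tau}{2},\qquad \deg\left(\epsilon-\frac{b_{k+2}}{b_k}\right)=-(k-1)\tau.
\end{equation}
The polynomial $C_k=\epsilon^k+\epsilon^{-k}-2$ equals $Cb_k^2$ for odd $k$ and $C(C+4)b_k^2$ for even $k$. In particular it is divisible by $P^m$. Let $v_P$ be the $P$-adic valuation and $v=v_P(C(C+4))$. If $Q$ is a power of $p$, then $C_{Qi}=C_i^Q$, so
\begin{equation}\label{eq:val}
2v_P(b_k)\ge mQ-v\qquad\text{whenever }Q\mid k.
\end{equation}

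Let $j\ge m$, and let $Q$ be the power of $p$ with $mQ\le2j<pmQ$. By \eqref{eq:pade}, the fractions $r_k=P^jb_{k+2}/b_k$ are distinct. The reduced denominator of $r_k$ has degree
$$s_k\le(k-1)\tau/2-n\min\{j,v_P(b_k)\}.$$
Therefore
$$w_k:=-\deg(P^j\epsilon-r_k)-2s_k\ge n\min\{j,\,2v_P(b_k)-j\}.$$
Using \eqref{eq:val} for $Q$ and for $pQ$, we obtain
$$w_k\ge n(mQ-j-v)\quad\text{if }Q\mid k,\qquad\quad w_k\ge n(j-v)\quad\text{if }pQ\mid k.$$
So the sum of $\max\{w_k-d,0\}$ over $p$ consecutive positive multiples $k$ of $Q$ is at least
$$nj+(p-1)n\max\{mQ-j,0\}-p(d+nv)\ge nmQ-p(d+nv).$$

For $I\ge1$, let $\ell$ be the least index with $i_\ell(P^j\epsilon)>pIQ\tau/2$. Every $r_k$ with $k\le pIQ$ and $w_k>0$ is a convergent of $P^j\epsilon$ of index less than $\ell$, and is followed by a partial quotient of degree $w_k$. Hence
$$e_{P^j\epsilon}(d,\ell)\ge\frac{I\big(nmQ-p(d+nv)\big)}{i_\ell(P^j\epsilon)}.$$
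The partial quotients of $P^j\epsilon$ have bounded degrees, so the denominator is asymptotic to $pIQ\tau/2$ as $I\to\infty$. This gives
$$e_{P^j\epsilon}(d)\ge\frac{2mn}{p\tau}-\frac{2(d+nv)}{Q\tau}.$$
Since $Q\to\infty$ with $j$, the bound \eqref{eq:value} follows.
\end{proof}

\subsection{Exact values in characteristic two}
\begin{proof}[End of the proof of Theorem~\ref{thm:value}]
Let $p=2$ and $U\mid P^m-1$. If $U$ is constant, then \eqref{eq:value} already gives $E(\theta,P)=1$. Otherwise apply Lemma~\ref{lem:approx} with $f=1/C$, $f_0=1/U$ and $r=m$. Here
$$P^m\theta_C+\theta_U=P^m\theta_C^2+\theta_U^2$$
has degree $-2\deg U$, so we can take $\rho=2\deg U$.

The matrix $\gamma=\smat{1&1\\C&C+1}\in\SL_2(A)$ fixes $\theta_C$ and has trace $C$. In characteristic two, squaring a $2\times2$ matrix squares its trace and multiplies its lower left entry by the trace. So for every power $Q$ of $2$, both the trace and the lower left entry of $\gamma^Q$ equal $C^Q$, which is divisible by $P^{mQ}$. Lemma~\ref{lem:segment} gives
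$$1-e_{P^{mQ}\theta_C}(H)\ge\frac{2Q\deg U}{2Q\deg C}=1-\frac{m\deg P}{\deg C},$$
with $H$ independent of $Q$. Hence $E(\theta,P)=E(\theta_C,P)\le m\deg P/\deg C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Write the given number as $m/(m+k)$ with $m\ge1$ and $0\le k\le m$. If $k=m$, take $C=P^m(P^m-1)$. If $k<m$, choose a power $Q\ge m^2$ of $2$ and write $Qk=am+b$ with $0\le b<m$. Then $a\le Q-Q/m\le Q-m$, so $a+b\le Q$. Therefore
$$U=(P^m-1)^a(P-1)^b$$
divides $(P^m-1)^Q=P^{mQ}-1$, and it has degree $Qkn$. Theorem~\ref{thm:value} with $C=P^{mQ}U$ gives $E(\theta_C,P)=m/(m+k)$.
\end{proof}

\begin{example}\label{ex:tm}
The Thue-Morse series is $\tm=\sum_{i\ge1}\alpha_it^{-i}$, where $\alpha_1=0$, $\alpha_{2i-1}=\alpha_i$ and $\alpha_{2i}=1+\alpha_i$ in $\mathbb{F}_2$. These recursions say that
$$\tm=(t+1)\tm^2+(t+1)^{-2}.$$
Thus $z=(t+1)\tm+t^{-1}$ satisfies
$$z^2+z=\frac1{t+1}+\frac1t+\frac1{t^2}=\frac{1}{t^2(t+1)}.$$
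Since $t+1$ divides $t^2-1$, Theorem~\ref{thm:value} gives $E(\tm,t)=2/3$, which is \eqref{eq:tm}. The field $K(\tm)$ is generated by $\lambda(1/(t+1))$ and is ramified exactly at $t+1$. By Theorem~\ref{thm:main}, the Thue-Morse series has full escape of mass along $t+1$, and along no other irreducible polynomial over $\mathbb{F}_2$.
\end{example}

\end{document}
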